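\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assums}[theo]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lin}{span}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\mv}{\mathsf{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbf{L}^2(\mathcal G)}
\newcommand{\cA}{\mathcal{A}}

\title[Linear hyperbolic systems on networks]{Linear Hyperbolic Systems on Networks:\\ Well-posedness by the Fredholm alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

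\begin{document}

\begin{abstract}
We give a short proof of the well-posedness theorems of Kramar Fijav\v{z}, Mugnolo and Nicaise for symmetrizable hyperbolic systems on finite networks. The resolvent equation, together with its boundary conditions, is a compact perturbation of a problem solved by one integration. The Fredholm alternative then gives at once the range condition, the compactness of the resolvent, and the bound on the dimension of the boundary space. All versions of the theorems follow from this step, and one of their hypotheses turns out to be superfluous.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Cauchy problem for a finite family of hyperbolic systems
\begin{equation}\label{eq:sys}
\dot u_\me=M_\me(x)u_\me'+N_\me(x)u_\me,\qquad t\ge0,\ x\in(0,\ell_\me),\ \me\in\mE,
\end{equation}
one on each edge of a network; the dot and the prime stand for derivatives in $t$ and $x$. If there are $k$ scalar unknowns in all, their boundary values form a vector in $\C^{2k}$. The systems are coupled by requiring this vector to lie in a given subspace $Y$.

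The semigroup theory of such problems was initiated by Phillips~\cite{Phi57}, and boundary subspaces on which the energy flux has a sign were studied by Lax and Phillips~\cite{LaxPhi60}. On networks, Kramar Fijav\v{z}, Mugnolo and Nicaise proved that \eqref{eq:sys} is governed by a group if the flux vanishes on $Y$, and by a quasi-contractive semigroup if it is nonpositive on $Y$, provided that one of two further conditions holds \cite[Thms.~3.7, 3.11 and~4.1]{KMN}. Dissipativity comes from an integration by parts, and the work lies in proving maximality. This is done there twice. Under the first condition the stationary problem is solved by means of a basis adapted to the graph; under the second, the adjoint operator is computed and shown to be quasi-dissipative. Both arguments reappear in the sequel~\cite{KMN2}.

The closest other result, and the simplest earlier approach that we know, is the generation theorem for port-Hamiltonian systems of Le Gorrec, Zwart and Maschke~\cite{LZM05}, as proved by Jacob and Zwart \cite[Thm.~7.2.4]{JacZwa12}; see also \cite{AugJac14} and, for its present use, \cite{KueWau26}. There one reduces to constant coefficients, solves the resolvent equation by variation of constants, and uses dissipativity to show that the resulting square linear system is nonsingular. The idea of deducing existence from uniqueness is thus already present in that proof. To cover \eqref{eq:sys} in this way one also needs a change of unknowns or the fundamental matrix of a system with measurable coefficients, and a separate argument for the second condition of~\cite{KMN}. Further approaches rest on extension theory~\cite{WauWeg19}, on a congruence to the bare derivative~\cite{PTWW}, and on abstract Friedrichs operators~\cite{ErcSon24}.

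We do not solve the resolvent equation. Instead we regard the boundary conditions as part of the operator and replace them by the condition $u(0)=0$. This changes the operator only by one of finite rank, and the terms of order zero are compact. What remains is inverted by integrating once, so the Fredholm alternative applies. Since we allow the boundary conditions to be linearly dependent, the same step shows that $\dim Y\le k$. Applied to the time-reversed system, this bound disposes of the second condition of~\cite{KMN}. Hence the proof involves no adjoint, no fundamental matrix, no change of unknowns, no normal form or signature of the boundary form, and nothing about the graph. Its only tools are the Lumer--Phillips Theorem and the Fredholm alternative, and the latter already underlies the assertion on the spectrum in \cite[Thm.~3.7]{KMN}.

The ingredients are classical. In particular, linear boundary value problems on an interval are well known to be Fredholm, see e.g.\ \cite{Rud95,AtlMik18}. Our contribution is the resulting proof of the generation theorems, which we have not found in the literature.

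The note is organized as follows. Section~\ref{sec:general} fixes the setting. Section~\ref{sec:iso} contains the key step, Proposition~\ref{prop:key}, and the generation of groups. Section~\ref{sec:contr} treats semigroups, and Section~\ref{sec:examples} gives examples. The appendix proves a known result on long-time behavior, which is quoted in~\cite{KMN} from the Jacobs--de Leeuw--Glicksberg theory. No result of~\cite{KMN} is used.

\section{General setting}\label{sec:general}

Let $\mathcal G$ be a finite network with vertex set $\mV$ and edge set $\mE\neq\emptyset$. The edge $\me$ is identified with $(0,\ell_\me)$, where $0<\ell_\me<\infty$, and carries an unknown $u_\me$ with values in $\C^{k_\me}$. Put $k:=\sum_{\me\in\mE}k_\me$. Our hypotheses on the coefficients are those of~\cite{KMN}.

\begin{assums}\label{assum}
For each $\me\in\mE$ we are given functions $M_\me,N_\me,Q_\me$ from $[0,\ell_\me]$ to $\C^{k_\me\times k_\me}$ such that
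\begin{enumerate}[(1)]
\item $M_\me$ is Lipschitz continuous and invertible at every point;
\item $N_\me$ is measurable and essentially bounded;
\item $Q_\me$ is Lipschitz continuous, Hermitian and uniformly positive definite, and $Q_\me M_\me$ is Hermitian at every point.
\end{enumerate}
\end{assums}

From now on we omit the index $\me$: operations act edgewise, and $\int_{\mathcal G}$ is the sum of the integrals over all edges. We work in the Hilbert space
\[
\bL:=\bigoplus_{\me\in\mE}L^2(0,\ell_\me)^{k_\me},\qquad (u,v):=\int_{\mathcal G}Qu\cdot\bar v\,dx,
\]
whose norm $\|\cdot\|$ is equivalent to the usual one. As $M^{-1}$ is Lipschitz continuous, the maximal domain of $u\mapsto Mu'+Nu$ is
\[
D_{\max}:=\bigoplus_{\me\in\mE}H^1(0,\ell_\me)^{k_\me}.
\]
We give it the $H^1$-norm. It embeds compactly into $\bL$, and the trace $\gamma(u):=(u(0),u(\ell))\in\C^{2k}$ is bounded on it. For a subspace $Y\subset\C^{2k}$ we consider the operator
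\[
\cA u:=Mu'+Nu,\qquad D(\cA):=\{u\in D_{\max}:\gamma(u)\in Y\}.
\]
Its domain contains all test functions and is therefore dense.

\subsection{The energy identity}
Define the Hermitian matrices
\[
T:=\diag\big(-(QM)(0),\,(QM)(\ell)\big),\qquad B:=QN+(QN)^*-(QM)',
\]
and let $q(\xi):=T\xi\cdot\bar\xi$ for $\xi\in\C^{2k}$. The matrix $T$ is invertible and the function $B$ is essentially bounded. Integrating the product rule
\[
(QMu\cdot\bar u)'=(QM)'u\cdot\bar u+2\Re(QMu'\cdot\bar u)
\]
gives
\begin{equation}\label{eq:energy}
2\Re(\cA u,u)=q(\gamma(u))+\int_{\mathcal G}Bu\cdot\bar u\,dx,\qquad u\in D(\cA).
\end{equation}
We call a subspace of $\C^{2k}$ \emph{nonpositive}, \emph{nonnegative} or \emph{totally isotropic} if on it $q\le0$, $q\ge0$ or $q=0$, respectively. \emph{Time reversal} means replacing $(M,N)$ by $(-M,-N)$. It preserves Assumptions~\ref{assum} and changes the signs of $\cA$, $q$ and $B$.

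\subsection{Transmission conditions in the vertices}\label{sec:local}
Sorting the endpoints of the edges by the vertex at which they lie, we have orthogonal decompositions $\C^{2k}=\bigoplus_{\mv}\C^{k_\mv}$, $\gamma=\bigoplus_\mv\gamma_\mv$ and $T=\bigoplus_\mv T_\mv$. The local conditions $\gamma_\mv(u)\in Y_\mv$ of~\cite{KMN} are the case
\[
Y=\bigoplus_{\mv\in\mV}Y_\mv,\qquad\text{in which}\qquad T^{-1}Y^\perp=\bigoplus_{\mv\in\mV}T_\mv^{-1}Y_\mv^\perp .
\]
Here $\perp$ refers to the Euclidean inner product. Sign conditions imposed vertex by vertex thus imply the same conditions on $Y$ and $T^{-1}Y^\perp$. The first of the two further conditions in~\cite{KMN} reads
\begin{equation}\label{eq:KMN}
\dim\sum_{\mv\in\mV}\widetilde{Y_\mv^\perp}=k=\sum_{\mv\in\mV}\dim Y_\mv,
\end{equation}
where the tilde denotes extension by zero to $\C^k$. Of this we keep only the second equality, $\dim Y=k$, which is also part of the non-local variants of \eqref{eq:KMN} given there. It therefore suffices to work with a general subspace~$Y$.

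\subsection{Two classical theorems}
We use the following results.

\smallskip
\noindent\emph{Fredholm alternative} \cite[Thm.~6.6]{Bre}. Let $L_0$ be an isomorphism between two Banach spaces. If $L-L_0$ is compact and $L$ is injective, then $L$ is an isomorphism. (Apply the cited theorem to $L_0^{-1}L$.)

\smallskip
\noindent\emph{Lumer--Phillips Theorem} \cite[Prop.~II.3.14 and Thm.~II.3.15]{EngNag00}. Let $A$ be a densely defined operator on a Hilbert space that is \emph{quasi-$m$-dissipative}: for some real numbers $\lambda>\omega$ one has $\Re(Au,u)\le\omega\|u\|^2$ on $D(A)$, and $\lambda-A$ is onto. Then $A$ generates a $C_0$-semigroup with $\|e^{tA}\|\le e^{\omega t}$.

\section{Maximality and the isometric case}\label{sec:iso}

Since $B$ is bounded and $Q$ is uniformly positive definite, there is always an $\omega\in\R$ with $B\le2\omega Q$ almost everywhere. The following result carries the whole proof.

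\begin{prop}\label{prop:key}
Let $Y$ be nonpositive with $\dim Y\ge k$, and let $B\le 2\omega Q$ a.e. Then $\dim Y=k$, and $\cA$ is quasi-$m$-dissipative, has compact resolvent, and generates a $C_0$-semigroup with $\|e^{t\cA}\|\le e^{\omega t}$.
\end{prop}

\begin{proof}
By \eqref{eq:energy},
\begin{equation}\label{eq:diss}
\Re(\cA u,u)\le\omega\|u\|^2,\qquad u\in D(\cA).
\end{equation}
Because $\dim Y\ge k$, we can write $Y=\ker W$ with a $k\times2k$ matrix $W$, possibly not of full rank. Fix $\lambda>\omega$ and define bounded operators $L,L_0:D_{\max}\to\bL\times\C^k$ by
\[
Lu:=\big(\lambda u-Mu'-Nu,\ W\gamma(u)\big),\qquad L_0u:=\big(-Mu',\ u(0)\big).
\]
The operator $L_0$ is an isomorphism, with inverse $(f,c)\mapsto c-\int_0^xM^{-1}f\,dy$. The difference $L-L_0$ is compact: its first component $\lambda u-Nu$ factors through the embedding of $D_{\max}$ into $\bL$, and its second has finite rank. If $Lu=0$, then $u\in D(\cA)$ and $\cA u=\lambda u$, so $u=0$ by \eqref{eq:diss}. By the Fredholm alternative, $L$ is an isomorphism.

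In particular $W$ is onto, that is, $\dim Y=k$. Moreover, $f\mapsto L^{-1}(f,0)$ inverts $\lambda-\cA$. This map is bounded into $D_{\max}$, hence compact on $\bL$. The Lumer--Phillips Theorem completes the proof.
\end{proof}

\begin{cor}\label{cor:dim}
If $Y$ is nonpositive and $T^{-1}Y^\perp$ is nonnegative, then $\dim Y=k$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:key}, no nonpositive subspace has dimension greater than $k$. By time reversal the same holds for nonnegative subspaces. So $\dim Y\le k$ and $2k-\dim Y=\dim T^{-1}Y^\perp\le k$.
\end{proof}

We can now prove Theorems~3.7 and~3.11 and Corollary~3.9 of~\cite{KMN}.

\begin{theo}\label{thm:group}
Let $Y$ be totally isotropic. Assume that $\dim Y=k$, or that $T^{-1}Y^\perp$ is totally isotropic. Then both $\pm\cA$ are quasi-$m$-dissipative, and $\cA$ generates a $C_0$-group on $\bL$. The operator $\cA$ has compact resolvent and pure point spectrum. The group is unitary, so that the energy $\frac12\|u(t)\|^2$ is conserved, if and only if
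\[
QN+(QN)^*=(QM)'\quad\text{a.e.}
\]
\end{theo}

\begin{proof}
In both cases $\dim Y=k$, by Corollary~\ref{cor:dim}. Proposition~\ref{prop:key} applies to $\cA$ and, by time reversal, to $-\cA$. Hence $\cA$ generates a group \cite[II.3.11]{EngNag00}. Its resolvent is compact, so its spectrum consists of eigenvalues \cite[Cor.~IV.1.19]{EngNag00}.

If $B=0$, we may take $\omega=0$ for both $\pm\cA$, and a group of contractions is unitary. Conversely, if the group is unitary, then $\Re(\cA u,u)=0$ on $D(\cA)$. By \eqref{eq:energy} and density, $\int_{\mathcal G}Bu\cdot\bar u\,dx=0$ for all $u\in\bL$. Polarization gives $B=0$ a.e.
\end{proof}

\begin{rem}\label{rem:sharp}
The condition $\dim Y=k$ is necessary for $\cA$ to have a nonempty resolvent set. Indeed, let $m:=2k-\dim Y$ and define $L$ as above with a surjective $W:\C^{2k}\to\C^m$. Then $L$ is a compact perturbation of $u\mapsto(-Mu',0)$, so it has Fredholm index $k-m$. If $\lambda-\cA$ is bijective, then so is $L$, because $\gamma$ is onto. Thus $m=k$.

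In the arXiv version of \cite[Thm.~3.11]{KMN} the hypothesis is printed with $T_\mv^{-1}Y_\mv$, whereas the proof uses $T_\mv^{-1}Y_\mv^\perp$. The latter is what is meant, since the printed hypothesis would admit $Y=\{0\}$.
\end{rem}

\section{Contractive well-posedness and long-time behavior}\label{sec:contr}

A vector $u$ is \emph{periodic} if $e^{\tau\cA}u=u$ for some $\tau>0$, and \emph{strongly stable} if $e^{t\cA}u\to0$ as $t\to\infty$. In view of Section~\ref{sec:local}, the next result contains \cite[Thm.~4.1]{KMN}.

\begin{theo}\label{thm:main}
Let $Y$ be nonpositive. Assume that $\dim Y=k$, or that $T^{-1}Y^\perp$ is nonnegative. Then the following hold.
\begin{enumerate}[(1)]
\item The operator $\cA$ has compact resolvent and generates a quasi-contractive $C_0$-semigroup on $\bL$. Thus \eqref{eq:sys} with the condition $\gamma(u)\in Y$ is well-posed.
\item If $QN+(QN)^*-(QM)'$ is negative semidefinite a.e., then the semigroup is contractive and the energy $\frac12\|u(t)\|^2$ is nonincreasing.
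\item In the situation of {\rm(2)}, the semigroup commutes with an orthogonal projector whose kernel is the set of strongly stable vectors and whose range is the closed linear span of the periodic vectors.
\end{enumerate}
\end{theo}

\begin{proof}
By Corollary~\ref{cor:dim} we have $\dim Y=k$, so Proposition~\ref{prop:key} gives (1). With $\omega=0$ it gives (2). Assertion (3) holds for every contraction semigroup on a Hilbert space whose generator has compact resolvent, see Lemma~\ref{lem:split}.
\end{proof}

\begin{rem}
In~\cite{KMN} the range in (3) is described as the closure of the set of periodic vectors. This has to be read as the closed linear span, as Section~\ref{sec:cycles} shows.
\end{rem}

\begin{rem}\label{rem:rough}
Once $D_{\max}$ is defined as above, the proofs use Lipschitz continuity only for the product $QM$. They remain valid word for word if $Q$ is merely bounded, measurable, Hermitian and uniformly positive definite, and $QM$ is Lipschitz continuous, Hermitian and invertible at every point.
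\end{rem}

\section{Examples}\label{sec:examples}

\subsection{The Dirac equation}
Let $k_\me=2$, $Q=I$, $M=\left(\begin{smallmatrix}0&ic\\-ic&0\end{smallmatrix}\right)$ with $c>0$, and let $N$ be skew-Hermitian, so that $B=0$. At each vertex we ask that the first component be continuous, and that the second satisfy the Kirchhoff condition $\sum_\me\iota_{\mv\me}u^{(2)}_\me(\mv)=0$. Here $\iota_{\mv\me}$ is $-1$ at initial and $+1$ at terminal endpoints. Then $Y$ is totally isotropic and $\dim Y_\mv=\deg\mv$, whence $\dim Y=2|\mE|=k$. By Theorem~\ref{thm:group} the system is governed by a unitary group. In \cite[\S~5.5]{KMN} this example calls for the adjoint, because \eqref{eq:KMN} need not hold.

\subsection{Port-Hamiltonian systems}
Consider $\dot z=P_1(\mathcal Hz)'+P_0\mathcal Hz$ on a bounded interval. Here $P_1=P_1^*$ is invertible, $P_0=-P_0^*$, and $\mathcal H$ is bounded, measurable, Hermitian and uniformly positive definite. The function $u=\mathcal Hz$ solves \eqref{eq:sys} with $M=\mathcal HP_1$ and $N=\mathcal HP_0$. Taking $Q=\mathcal H^{-1}$ we get $QM=P_1$ and $B=0$. By Remark~\ref{rem:rough}, Proposition~\ref{prop:key} therefore also proves that $k$ dissipative boundary conditions yield a contraction semigroup, which is the generation statement of \cite[Thm.~7.2.4]{JacZwa12}.

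\subsection{Transport on two cycles}\label{sec:cycles}
Let $\mathcal G$ consist of two disjoint directed cycles of lengths $1$ and $\sqrt2$. Take $k_\me=1$, $M=Q=1$, $N=0$, and impose continuity at the vertices. Then $Y=T^{-1}Y^\perp$ is totally isotropic, and $e^{t\cA}$ rotates both cycles. This group is unitary, so the projector in Theorem~\ref{thm:main} is the identity. By Fourier expansion, every period of a nonconstant function on a cycle is a rational multiple of the length of that cycle. A periodic vector is hence constant on at least one of the two cycles, and the set of periodic vectors is not dense.

\appendix
\section{Contraction semigroups with compact resolvent}

The following lemma is known: it is a Hilbert space case of the Jacobs--de Leeuw--Glicksberg decomposition \cite[\S~V.2]{EngNag00}. We include a direct proof. It combines the isometric subspace of a contraction, as in Foguel~\cite{Fog63}, with LaSalle's invariance argument, as in Dafermos and Slemrod~\cite{DafSle73}.

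\begin{lemma}\label{lem:split}
Let $A$ have compact resolvent and generate a contraction semigroup $(S(t))_{t\ge0}$ on a complex Hilbert space. Let $U$ be the set of all $u$ with $\|S(t)u\|=\|u\|$ for every $t\ge0$. Then $U$ is the closed linear span of the periodic vectors, the orthogonal projector $P$ onto $U$ commutes with the semigroup, and $U^\perp$ is the set of strongly stable vectors.
\end{lemma}

\begin{proof}
Since $I-S(t)^*S(t)\ge0$, the set $U=\bigcap_{t\geq0}\ker(I-S(t)^*S(t))$ is a closed subspace. It is invariant under the semigroup, hence under the compact operator $R:=(I-A)^{-1}=\int_0^\infty e^{-t}S(t)\,dt$. It contains every periodic vector $u$, because $t\mapsto\|S(t)u\|$ is then both nonincreasing and periodic.

For $f\in U$ and $u:=Rf\in U\cap D(A)$ we have $\Re(Au,u)=0$, so
\[
\|(2R-I)f\|=\|u+Au\|=\|u-Au\|=\|f\|.
\]
Thus $2R-I$ is an isometry of $U$, and it is onto by the Fredholm alternative. Consequently $R|_U$ is normal. By the spectral theorem for compact normal operators, $U$ has an orthonormal basis of eigenvectors of $R$, and hence of $A$. Each basis vector $w$ lies in $U$, so $S(t)w=e^{i\beta t}w$ with $\beta$ real. These vectors are periodic, which proves the first claim. Also, $w=S(t)^*S(t)w=e^{i\beta t}S(t)^*w$. So $U$ is invariant under $S(t)^*$ as well, and $P$ commutes with $S(t)$.

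Now let $u\in D(A)$ and $v:=(I-P)u$. The orbit $S(t)v=(I-P)RS(t)(u-Au)$ is relatively compact in $U^\perp$. Choose $t_n\to\infty$ with $S(t_n)v\to z\in U^\perp$. For every $t\ge0$,
\[
\|S(t)z\|=\lim_{n\to\infty}\|S(t+t_n)v\|=\lim_{s\to\infty}\|S(s)v\|.
\]
Hence $z\in U\cap U^\perp=\{0\}$ and $S(s)v\to0$. By density and contractivity, $S(s)(I-P)u\to0$ for all $u$. Conversely, a strongly stable $u$ lies in $U^\perp$, since $\|Pu\|=\|PS(t)u\|\le\|S(t)u\|$ for all $t\geq 0$.
\end{proof}

\end{document}
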